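# The Iwahori component of the generalized Bessel model of GSp(2n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grodzicki showed that the non-split Bessel functional on GSp(4) is a Hecke algebra intertwiner onto an induced module $V_\varepsilon$. He extended this to GSp(2n) assuming a uniqueness conjecture. We determine the whole Iwahori component of the model unconditionally, for every $n$, every quadratic form and every residue characteristic. In odd residue characteristic we construct, for all $n$, Bessel intertwiners onto modules induced from parahoric Hecke algebras, which include Grodzicki's when $n=2$. We also show that for $n\ge3$ both the uniqueness conjecture and the conclusion of his conditional theorem are false.

## 1. Introduction

### 1.1. Previous results

A nondegenerate quadratic space $V$ of dimension $n$ over a $p$-adic field defines a character of the Siegel unipotent radical of GSp(2n). Extending it trivially to its stabilizer and inducing gives the *generalized Bessel model*. Let $H\supset H_0$ be the Iwahori and finite Hecke algebras. For a character $\tau$ of $H_0$ put $V_\tau=H\otimes_{H_0}\tau$. Let $\varepsilon$ be the character equal to $q$ on short simple roots and $-1$ on the long one.

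- Grodzicki [G, Theorem 1.3], following Brubaker–Bump–Friedberg [BBF], states that the Bessel functional is an $H$-map to $V_\varepsilon$. For $n\ge3$ this assumes uniqueness of the model [G, Theorem/Conjecture 1.2].
- Chan–Savin [CS] determined the Iwahori components of the non-split special Bessel models of SO(2n+1) for odd $p$. This includes the non-split models of PGSp(4) = SO(5), but not the symplectic models with $n\ge3$.
- Sakellaridis [S] computed generic unramified multiplicities for spherical varieties in terms of open Borel orbits. He also described the module of *spherical* vectors over the fraction field. For the related space $\mathrm{GL}_n/\mathrm O_n$ with $p$ odd, Corato-Zanarella [C] proved Hironaka's conjecture that the spherical module is free.

I know of no previous determination of the Iwahori component for $n\ge3$. The orbit filtration and the rank-one reductions below follow the general methods of [S] and [Hi].

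### 1.2. Notation

Let $F/\mathbb Q_p$ be finite, with integers $\mathfrak o$, maximal ideal $\mathfrak p=(\varpi)$, valuation $v$ and residue cardinality $q$. Let $\psi$ have conductor $\mathfrak o$, and give $\mathfrak o$ volume 1. The centre acts trivially in the model, so we take $G=\mathrm{PGSp}_{2n}(F)$. Write
$$m(g,\lambda)=\begin{pmatrix}g&\\&\lambda\,{}^tg^{-1}\end{pmatrix},\qquad m(g)=m(g,1),\qquad \bar n(X)=\begin{pmatrix}1&\\X&1\end{pmatrix}\quad(X={}^tX).$$
The $m(g,\lambda)$ form the Levi factor $M$ of the Siegel parabolic $MN$, and the $\bar n(X)$ form $\bar N$. Let $B=TU\subset MN$ be the Borel subgroup with $g$ upper triangular, and let $J\subset K=G(\mathfrak o)$ be its Iwahori subgroup.

The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=2e_n$. Their reflections $s_i$ generate $W$, and $\rho=(n,\dots,1)$. Let $R$ be the group algebra of $X_*(T)=\mathbb Z^n\cup(\mathbb Z+\frac12)^n$, with monomials $z^\mu$ and fraction field $\mathcal K$.

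The universal principal series $I$ consists of the smooth functions $\phi:G\to R$ with
$$\phi(\varpi^\mu bg)=q^{-\langle\rho,\mu\rangle}z^{-\mu}\phi(g)\qquad(b\in T(\mathfrak o)U).$$
Let $\phi_w\in I^J$ be supported on $BwJ$ with $\phi_w(w)=1$, and put $\phi^\circ=\sum_w\phi_w$. We use two standard facts, which follow from [HKP, §§1–2] and the equivalence between the Iwahori block and $H$-modules.

**(F1)** The map $1_{Jg}\mapsto g^{-1}\phi_1$ identifies $C_c^\infty(J\backslash G)$ with $I$. Left convolution gives an action of $H=R\otimes H_0$ that commutes with $G$ and extends the action of $R$. We have $T_w\phi_1=\phi_w$, and $z^\mu=q^{-\langle\rho,\mu\rangle}T_{\varpi^\mu}$ for dominant $\mu$. With the Bernstein relation this gives, for the affine generators $T_0,\dots,T_n$,
$$z_1=q^{-n}T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0,\qquad T_iz_{i+1}=qz_iT_i^{-1}\quad(1\le i<n).\tag{1}$$

**(F2)** For $\alpha=\alpha_i$ put $\mathcal A_i=(1-q^{-1})z^{\alpha^\vee}+q^{-1}(1-z^{\alpha^\vee})T_i$. Then $\mathcal A_ir=s_i(r)\mathcal A_i$ for $r\in R$. The elements $\hat s_i=(1-q^{-1}z^{\alpha^\vee})^{-1}\mathcal A_i$ satisfy the Coxeter relations of $W$. When $z$ is specialized with $|z^{\alpha^\vee}|<1$, we have $\mathcal A_i\phi=(1-z^{\alpha^\vee})\mathcal J(s_i\phi)$. Here $s_i$ acts on values, and
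$$\mathcal Jf(g)=\int_Ff(\dot s_ix_\alpha(t)g)\,dt=\int_Fz^{v(t)\alpha^\vee}f(x_{-\alpha}(t)g)\frac{dt}{|t|}.\tag{2}$$

Let $A$ be a Gram matrix of $V$ and put $\psi_A(\bar n(X))=\psi(\operatorname{tr}AX)$. For $m=m(g,\lambda)$ put $m\cdot A=\lambda^{-1}gA\,{}^tg$, so that $\psi_A(m^{-1}\bar nm)=\psi_{m\cdot A}(\bar n)$. Define
$$S=m(\mathrm O(A))\bar N\ \subset\ \tilde S=\{m\in M:m\cdot A=A\}\bar N .$$
The index is finite, and is 1 for odd $n$. Extend $\psi_A$ trivially to $\tilde S$. The Iwahori component of the model is the module of coinvariants
$$\mathcal M=I_{S,\psi_A}\cong(\operatorname{ind}_S^G\psi_A^{-1})^J,$$
where $\operatorname{ind}$ is compact induction. It depends only on the similarity class of $V$.

### 1.3. The target module

Let $\mathcal C=F^\times/F^{\times2}$ and $\kappa=|\mathcal C|\ge4$. Let $\chi_d=(\cdot,d)$ be the Hilbert symbol. The space $\mathbb C[\mathcal C^n]$ has basis $[a]$, and we extend scalars to $\mathbb C(z_1^{1/2},\dots,z_n^{1/2})$. The group $W$ acts on the scalars only. For $a\in(F^\times)^n$ put
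$$\xi(a)=\prod_i|a_i|^{\rho_i/2}z_i^{v(a_i)/2}\cdot[a].$$
Define
$$\mathcal D=\{a\in\mathcal C^n:\langle a_1,\dots,a_n\rangle\cong V\},\qquad \Lambda=\bigoplus_{a\in\mathcal D}R\,\xi(a),\qquad\mathcal V=\mathcal K\Lambda .$$

For $t\in\mathcal C$, let $X_i(t)$ act on $[a]$ by multiplying $a_i$ and $a_{i+1}$ by $t$. Let $X(t)$ multiply all the coordinates by $t$. For a character $\chi$ of $\mathcal C$ with conductor exponent $f$, put
$$g_\chi(x)=x^{f-v(2)}\quad(f>0),\qquad g_\chi(x)=x^{-v(2)}\frac{1-\chi(\varpi)q^{-1/2}x}{1-\chi(\varpi)q^{-1/2}x^{-1}}\quad(f=0).$$
For $i<n$, consider the subspace where $-a_ia_{i+1}=d$ in $\mathcal C$ and $X_i$ acts by $\chi$. On it define
$$\mathcal R_i=g_\chi(x)\,g_{\chi\chi_d}(x),\qquad x=(z_i/z_{i+1})^{1/2}.$$
These subspaces span, and $\mathcal R_i$ is a symmetric matrix in the basis $[a]$. Put $\mathcal R_n=1$.

### 1.4. New results

**Theorem 1.** *Let $n$, $V$ and $p$ be arbitrary.*

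*(a) The rule $s_i\star f=\mathcal R_i\,s_if$ defines an action of $W$ on $\mathcal V$. Multiplication by $R$ and the operators*
$$T_if=\frac{(q-z^{-\alpha_i^\vee})\,s_i\star f-(q-1)z^{\alpha_i^\vee}f}{1-z^{\alpha_i^\vee}}\qquad(1\le i\le n)\tag{3}$$
*define an action of $H$ on $\mathcal V$.*

*(b) The Bessel integral (4) below extends uniquely to an $R$-linear, $(S,\psi_A)$-equivariant map $\mathbf B:I\to\mathcal V$. This map is $H$-linear.*

*(c) $\mathbf B$ induces an isomorphism of $H$-modules*
$$\mathcal M\ \cong\ H\Lambda=\sum_{w\in W,\ a\in\mathcal D}R\,T_w\xi(a).$$
*Moreover $I_{\tilde S,\psi_A}$ is isomorphic to the submodule of $H\Lambda$ fixed by the $X(\lambda)$, where $\lambda$ runs over the similitude factors of $V$.*

*(d) Let $A=\operatorname{diag}(a)$ with $a_n\in\mathfrak o$ and $a_i\in4a_{i+1}\mathfrak o$. For dominant $\mu$,*
$$\mathbf B(\varpi^{-\mu}\phi_w)=q^{-\langle\rho,\mu\rangle}T_wz^\mu\xi(a),$$
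$$\mathbf B(\varpi^{-\mu}\phi^\circ)=q^{-\langle\rho,\mu\rangle}\prod_{\alpha>0}(q-z^{-\alpha^\vee})\sum_{w\in W}w\star\frac{z^\mu\xi(a)}{\prod_{\alpha>0}(1-z^{-\alpha^\vee})}.$$

For odd $p$ we can write $V=V_0\perp\varpi^{-1}V_1$, with $V_0,V_1$ unimodular of dimensions $k$ and $n-k$. Let $H_k$ be the parahoric Hecke algebra generated by the $T_j$ with $0\le j\le n$ and $j\ne k$. For $j=0,1$ take $\tau_j=-1$. If $V_j$ is an anisotropic plane, also allow $\tau_j=q$. Let $\tau$ be the character of $H_k$ given on its generators by
$$T_0,T_n\mapsto-1,\qquad T_i\mapsto\tau_0\ \ (0<i<k),\qquad T_i\mapsto\tau_1\ \ (k<i<n).$$

**Theorem 2.** *Let $p$ be odd and $n$ arbitrary. An explicit constant projection of $\mathbf B$ is a surjective, $H$-linear, $(S,\psi_A)$-equivariant map*
$$I\longrightarrow H\otimes_{H_k}\tau .$$
*The target is a direct summand of $\mathcal M$, and is free of rank $\binom nk$ over $R$.*

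The case $n=2$, $k=0$, $\tau_1=q$ is Grodzicki's theorem for GSp(4). Taking $k=n-2$ and $\tau=\mathrm{sgn}\otimes\varepsilon$ extends it to every rank. The next theorem shows that the change of target is necessary.

**Theorem 3.** *(a) The $R$-linear $(\tilde S,\psi_A)$-equivariant maps $I\to R$ form a module of rank*
$$\begin{cases}\frac12(\kappa^{2r}\pm\kappa^r)&n=2r+1,\\[2pt] \frac12(\kappa^{2r}\pm\kappa^r)&n=2r+2,\ \text{trivial signed discriminant},\\[2pt] \kappa^{2r}&n=2r+2,\ \text{nontrivial signed discriminant}.\end{cases}$$
*The sign is $+$ exactly when $V$ is split. The rank is the same if GO is replaced by GSO, as in [G]. It is at least 6 for $n\ge3$, so the uniqueness conjecture of [G] fails for every $n\ge3$ and every $V$.*

*(b) Let $n\ge3$ and let $\tau$ be a character of $H_0$. If $V_\tau$ is a quotient of $\mathcal M$, then $\tau=\mathrm{sgn}$. There is no $H$-linear surjection $I\to V_\varepsilon$ that is even $(\bar N,\psi_A)$-equivariant. The integral in [G, Theorem 1.3] does not satisfy the conclusion of that theorem.*

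The sign character does occur, by Theorem 2 with $k=0$. Part (a) is an explicit instance of the orbit-counting principle of [S]. The main new results are Theorems 1, 2 and 3(b).

## 2. Orbits and the Bessel integral

For a locally closed union $O$ of $(B,S)$-double cosets, let $I(O)$ be the space of sections on $O$ with compact support modulo $B$. Put $\mathcal M(O)=I(O)_{S,\psi_A}$.

By the Bruhat decomposition and symmetric Gaussian elimination, every double coset has the form $O=Bw\,m(g)S$, where:

- $w$ is the shortest element of $wS_n$;
- $C=gA\,{}^tg$ is a monomial matrix, supported on an involution $\sigma\in S_n$.

The nonzero off-diagonal entries of $C$ can be made 1, and the diagonal ones matter only modulo squares. So there are finitely many double cosets. We call the short roots $w(e_j-e_{\sigma(j)})$, for $j\ne\sigma(j)$, the *roots of $O$*.

**Lemma 4.** *We have $\mathcal M(O)=0$ unless $w(e_j+e_{\sigma(j)})>0$ for all $j$. If this condition holds, then*
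$$\mathcal M(O)\cong R/(z^{\beta^\vee}-c_\beta:\ \beta\text{ a positive root of }O)$$
*for some constants $c_\beta>0$. If $O_1\subset O_2$ are open unions of double cosets, then $\mathcal M(O_1)\to\mathcal M(O_2)$ is injective. Its cokernel is filtered by the $\mathcal M(O)$ with $O\subset O_2\setminus O_1$.*

*Proof.* Translating by $m(g)$, we may assume $A=C$. Then $I(O)$ is compactly induced from an $R$-valued character of
$$S\cap w^{-1}Bw=\big(m(\mathrm O(C))\cap B\big)\big(\bar N\cap w^{-1}Uw\big).$$
The character $\psi_C$ is nontrivial on the root group of $-e_j-e_l$ exactly when $l=\sigma(j)$. This gives the vanishing condition. The diagonal parts of upper triangular elements of $\mathrm O(C)$ are exactly the $t$ with $t_jt_{\sigma(j)}=1$ for all $j$. Frobenius reciprocity gives the stated quotient, where the $c_\beta$ come from modulus characters.

As an $S$-module, $I(O)\cong C_c^\infty(T(\mathfrak o)U\backslash O)$ is a direct sum of modules $\operatorname{ind}_\Gamma^S1$. Each $\Gamma$ is closed in a conjugate of $T(\mathfrak o)U$, so it is an increasing union of compact groups and its coinvariant functor is exact. Shapiro's lemma for smooth homology (see [BD]) gives $H_1(S,I(O)\otimes\psi_A^{-1})=0$. The remaining assertions follow from the long exact sequence. ∎

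Call $C$ *regular* if $C=u\operatorname{diag}(a)\,{}^tu$ with $u$ upper unipotent. The vector $a=a(C)$ is unique, because the products $a_j\cdots a_n$ are the lower right minors of $C$. Let $\Omega$ be the set of elements $n'm\bar n\in NM\bar N$ with $m\cdot A$ regular. It is the union of the double cosets with $w=1$ and $\sigma=1$. These are open and are indexed by $\mathcal D$.

On $\Omega$ define
$$\Delta(n'm\bar n)=\psi_A(\bar n)^{-1}X(\lambda)\,\xi\big(a(m\cdot A)\big)\in\Lambda,\qquad m=m(g,\lambda).$$
Directly from the definitions,
$$\Delta(\varpi^\mu bys)=q^{-\langle\rho,\mu\rangle}z^\mu\psi_A(s)^{-1}\Delta(y)\qquad(b\in T(\mathfrak o)U,\ s\in S).$$
So for $\phi\in I(\Omega)$, the product $\phi\Delta$ is a locally constant, compactly supported density on $B\backslash G$. Put
$$\mathbf B(\phi)=\int_{B\backslash G}\phi\,\Delta=\int_{\bar U}\phi(\bar u)\Delta(\bar u)\,d\bar u,\qquad\operatorname{vol}(\bar U\cap J)=1.\tag{4}$$

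By Lemma 4, $\mathbf B$ identifies $\mathcal M(\Omega)$ with $\Lambda$, and $\mathcal M/\mathcal M(\Omega)$ is $R$-torsion. Hence $\mathbf B$ extends uniquely to $I$ and gives an isomorphism $\mathcal K\otimes_R\mathcal M\cong\mathcal V$. This localization can be taken over the central subalgebra $R^W$ of $H$. So $\mathcal V$ acquires an $H$-action for which $\mathbf B$ is $H$-linear.

The definition of $\Delta$ and uniqueness of the extension also give
$$\mathbf B_A(m^{-1}\phi)=X(\lambda)\,\mathbf B_{m\cdot A}(\phi),\qquad m=m(g,\lambda).\tag{5}$$

## 3. Computing the action of H

**Lemma 5.** *Let $d\in F^\times$, let $\chi$ be a character of $\mathcal C$, and put $x=q^\zeta$ with $-\frac12<\operatorname{Re}\zeta<0$. Then*
$$j(\zeta):=\int_F\chi(t^2-d)\,|t^2-d|^{\zeta-1/2}dt=|d|^\zeta\,\frac{1-q^{-1}x^{-2}}{1-x^2}\,g_\chi(x)g_{\chi\chi_d}(x).$$

*Proof.* The integral converges absolutely in this strip. Write $\sim$ for equality up to a nonzero factor independent of $\zeta$. We use Tate's functional equation in the form
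$$\int\hat\varphi(t)\,\omega(t)\frac{dt}{|t|}=\Gamma(\omega)\int\varphi(t)\,\omega(t)^{-1}dt .$$
The standard formulas for local factors [T] give
$$\Gamma(|\cdot|^{-2\zeta})=\frac{1-q^{-1}x^{-2}}{1-x^2},\qquad \Gamma(\chi|\cdot|^{1/2-\zeta})^{-1}\sim|2|^{-\zeta}g_\chi(x).$$
Let $E=F[t]/(t^2-d)$, with norm $\mathrm N$ and additive character $\psi\circ\operatorname{tr}$. Inductivity of local factors gives $\Gamma_E(\omega\circ\mathrm N)\sim\Gamma(\omega)\Gamma(\omega\chi_d)$ for $\omega=\chi|\cdot|^{1/2-\zeta}$.

Take $\varphi=1_{\mathfrak o^\times}-q1_{\varpi\mathfrak o^\times}$, so that $\varphi$ and $\hat\varphi$ both vanish near 0. Apply the functional equation over $E$, with character $\omega\circ\mathrm N$, to
$$\Phi_l(t+y\sqrt d)=1_{\mathfrak p^{-l}}(t)\varphi(y).$$
As $l\to\infty$, the integral on the right tends by dominated convergence to a constant times $j(\zeta)\int\varphi(y)|y|^{2\zeta}dy$. The transform $\hat\Phi_l$ is a constant times $q^l1_{\mathfrak p^l}(2t)\hat\varphi(2dy)$. So for large $l$ the left side is independent of $l$ and is
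$$\sim\int\hat\varphi(2dy)\,|dy^2|^{-1/2-\zeta}dy\ \sim\ |4d|^\zeta\,\Gamma(|\cdot|^{-2\zeta})\int\varphi(y)|y|^{2\zeta}dy .$$
This proves the formula up to a constant.

For large $|t|$ the integrand of $j$ is $|t|^{2\zeta-1}$. Hence $(1-x^2)j(\zeta)\to1-q^{-1}$ as $\zeta\to0^-$. Since $g_\chi(1)=1$, the constant is 1. ∎

**Proposition 6.** *For all $\phi\in I$ and $1\le i\le n$,*
$$\mathbf B(\mathcal A_i\phi)=(1-q^{-1}z^{-\alpha_i^\vee})\,\mathcal R_i\,s_i\mathbf B(\phi).$$

*Proof.* Both sides are $s_i$-semilinear and factor through $\mathcal M$, so we may assume $\phi\in I(\Omega)$. Let $P_i=B\cup Bs_iB$. Then $\mathcal A_i\phi\in I(P_i\Omega)$.

The set $P_i\Omega$ is a finite union of open sets $P_imS$, with $m=m(g)$ and $m\cdot A=\operatorname{diag}(a)$. We integrate first over the projective lines $B\backslash P_ims$, and then over $s\in(S\cap m^{-1}P_im)\backslash S$. The outer integrand is locally constant with compact support, so it suffices to work on the line $B\backslash P_im$.

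*The case $i<n$.* Specialize the $z_j^{1/2}$ so that $x=q^\zeta$ with $\zeta$ in the strip of Lemma 5. Put $d=-a_i/a_{i+1}$ and $y=t^2-d$. The element $\dot s_ix_{\alpha_i}(t)$ changes $(a_i,a_{i+1})$ to $(a_i/y,a_{i+1}y)$. Therefore
$$\Delta(\dot s_ix_{\alpha_i}(t)m)=|y|^{\zeta-1/2}X_i(y)\xi(a).$$
The singularities at $y=0$ are integrable. So (4) converges absolutely on $I(P_i\Omega)$ and defines an equivariant functional there. For generic $z$ it agrees with $\mathbf B$, because $\mathcal M(P_i\Omega)/\mathcal M(\Omega)$ is killed by a nonzero element of $R$.

By (2), $\mathcal J$ is convolution on the line with an even kernel. Fubini's theorem gives
$$\int\mathcal J(s_i\phi)\,\Delta=\int(s_i\phi)\,\mathcal J\Delta .$$
Since $|d|^\zeta\xi(a)=s_i\xi(a)$, Lemma 5 gives
$$(1-x^2)\,\mathcal J\Delta=(1-q^{-1}x^{-2})\,\mathcal R_i\,s_i\Delta$$
at every $m$ as above. By equivariance this holds on all of $\Omega$. The proposition follows for an open set of parameters, hence identically.

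*The case $i=n$.* Here $\Delta(x_{-\alpha_n}(t)m)=\psi(-a_nt)\xi(a)$. For any section, the integral over $t\in\mathfrak p^{-l}$ stabilizes as $l\to\infty$; this is the Jacquet integral for $\mathrm{SL}_2$. It defines an equivariant extension of (4) to $I(P_n\Omega)$, which again must be $\mathbf B$.

The section $s_n\phi$ has compact support in $t$. So for $|z_n|<1$, applying $\mathcal J$ multiplies its integral against $\psi(-a_nt)$ by the stable integral
$$\int_Fz_n^{v(t)}\psi(a_nt)\frac{dt}{|t|}=z_n^{-v(a_n)}\,\frac{1-q^{-1}z_n^{-1}}{1-z_n}.$$
Since $z_n^{-v(a_n)}\xi(a)=s_n\xi(a)$, the result follows. ∎

Solving for $T_i$ in (F2) gives (3). Put $Z=\prod_{\alpha>0}(1-q^{-1}z^{-\alpha^\vee})$. Proposition 6 says that
$$\hat s_if=Z\cdot s_i\star(Z^{-1}f).\tag{6}$$
So $\star$ is an action of $W$. This proves Theorem 1(a) and (b).

## 4. The integral structure

**Proposition 7.** $\mathcal M=H\cdot\mathcal M(\Omega)$.

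*Proof.* Suppose the quotient $\mathcal Q=\mathcal M/H\mathcal M(\Omega)$ is nonzero, and let $\ell:I\to\mathcal Q$ be the quotient map. As a distribution on $B\backslash G$, its support is a nonempty closed union $Y$ of double cosets, disjoint from $\Omega$.

Choose a representative $y=w\,m(g)\in Y$ as in §2, with $\dim ByS$ maximal. Subject to this, take $w$ as short as possible and then, if $w=1$, take $\sigma$ as short as possible. When $w=1$, the involution $\sigma$ is the Bruhat cell of $gA\,{}^tg$ for upper triangular matrices on the left and lower triangular ones on the right. Translating, we may assume $g=1$.

We choose $i$ and examine the line $B\backslash P_iy$. It consists of $By$ and the points $B\dot s_ix_{\alpha_i}(t)y$.

1. If $w\ne1$, take $i$ with $s_iw<w$. All points other than $By$ lie in $Bs_iwM\bar N$.
2. If $w=1$, then $\sigma\ne1$, and we take $i$ with $\sigma(i)>\sigma(i+1)$. Suppose first that $\sigma(i)\ne i+1$. Then $s_i\sigma s_i$ is shorter than $\sigma$ by 2. By the multiplication rule for Bruhat cells, all points other than $By$ have involution $s_i\sigma s_i$.
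3. Suppose instead that $\sigma(i)=i+1$. The block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $A$ becomes $\left(\begin{smallmatrix}0&1\\1&2t\end{smallmatrix}\right)$. So all points other than $B$ and $B\dot s_i$ have the shorter involution $s_i\sigma$. The permutation matrix $\dot s_i$ lies in $S$.

In each case $ByS$ meets the line in at most two points. Thus $O=P_iyS$ has dimension $\dim ByS+1$. This is the largest possible dimension of a $(P_i,S)$-double coset in the closed set $P_iY$, so $O$ is open in $P_iY$.

The other points of the line have double cosets of dimension at least $\dim ByS$, and have shorter $w$ or shorter $\sigma$. By the choice of $y$, they are not in $Y$.

By (F2), $T_i$ acts on sections separately on each coset $P_ig$. Restricting $\ell$ to the open set $G\setminus(P_iY\setminus O)$ therefore gives a nonzero map $I(O)\to\mathcal Q$ commuting with $R$ and $T_i$. Frobenius reciprocity turns it into a nonzero map $\ell':I(P_i)\to\mathcal Q$, where $I(P_i)$ denotes sections on the line, translated by $y$. The map $\ell'$ commutes with $R$ and $T_i$ and is supported on the one or two exceptional points. In case 3 it is invariant under $\dot s_i$.

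In cases 1 and 2 we have $\ell'(\phi)=\phi(1)e$ for some $e\in\mathcal Q$. Then $T_ie=\ell'(T_i\phi_1)=\ell'(\phi_{s_i})=0$. Since $T_i$ is invertible, $e=0$.

In case 3 we have $\ell'(\phi)=(\phi(1)+\phi(\dot s_i))e$. The translate $\phi=x_{-\alpha_i}(1)\phi_1$ vanishes at both points, while $T_i\phi=x_{-\alpha_i}(1)\phi_{s_i}$ equals 1 at both. So $2e=T_i\ell'(\phi)=0$.

In all cases $\ell'=0$, a contradiction. ∎

**Lemma 8.** *Let $A'$ be a nondegenerate form of rank $r\le2$. The $\mathrm O(A')$-coinvariants of the universal principal series of $\mathrm{GL}_r(F)$ are free over $\mathbb C[z_1^{\pm1},\dots,z_r^{\pm1}]$.*

*Proof.* If $A'$ is anisotropic, every orbit on the flag variety is open and contributes a free summand of rank one.

Otherwise take $A'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The open orbits are indexed by $\mathcal C$ and contribute a free submodule $\Lambda'$. The two isotropic lines form a single closed orbit. As in Lemma 4, the quotient by $\Lambda'$ is generated by $\phi_1$ and has annihilator $(z^{\alpha^\vee}-c)$ for some constant $c$.

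Let $h=\operatorname{diag}(\varpi,\varpi^{-1})\in\mathrm O(A')$. The section $qz^{\alpha^\vee}h\phi_1-\phi_1$ is supported on the points $x_{-\alpha}(t)$ with $v(t)\in\{-1,0\}$, where it equals 1. Hence $c=q^{-1}$. The coinvariants are generated by $\Lambda'$ and $\phi_1$ with the single relation
$$(qz^{\alpha^\vee}-1)\phi_1=e,$$
where $e\in\Lambda'$ is the class of that section.

The orbit of $x_{-\alpha}(t)$ is given by the square class of $2t$, and each square class meets exactly one of the two shells. So every coordinate of $e$ is a unit. The relation therefore eliminates one generator, and the module is free. ∎

**Proposition 9.** *$\mathcal M$ is torsion-free over $R$.*

*Proof.* Suppose $\mathfrak q\ne0$ is an associated prime. By Lemma 4, it is a minimal prime of a reduced ring $R/(z^{\beta_j^\vee}-c_j:1\le j\le r)$. Here $\beta_1,\dots,\beta_r$ are positive short roots involving disjoint pairs of coordinates. The components of this scheme are cosets of a subtorus. So if $z^{\gamma^\vee}-c\in\mathfrak q$ for a root $\gamma$ and a constant $c$, then $\gamma$ lies in the span of the $\beta_j$. This forces $\gamma=\pm\beta_j$ for some $j$.

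By (F2), $\mathcal A_i^2=(1-q^{-1}z^{\alpha_i^\vee})(1-q^{-1}z^{-\alpha_i^\vee})$. If $e\in\mathcal M$ has annihilator $\mathfrak q$ and $\mathcal A_i^2\notin\mathfrak q$, then $\mathcal A_ie$ has annihilator $s_i\mathfrak q$.

Choose $u\in W$ with $u\beta_j=\alpha_{2j-1}$ for all $j$. No $\beta_j$ is an inversion of $u$. We may therefore apply the preceding observation along a reduced word, and $u\mathfrak q$ is also associated. So assume $\beta_j=\alpha_{2j-1}$.

If $\mathcal M(O)_{\mathfrak q}\ne0$, every root of $O$ is one of the $\pm\alpha_{2j-1}$. Then $we_l$ and $we_{\sigma(l)}$ have the same sign for every $l$. By the vanishing condition in Lemma 4, this sign is positive. Thus $w=1$ and $\sigma\in\langle s_1,s_3,\dots,s_{2r-1}\rangle$.

These double cosets make up the open set $Q\Omega$, where $Q$ is the standard parabolic attached to $\alpha_1,\alpha_3,\dots,\alpha_{2r-1}$. Hence $\mathcal M_{\mathfrak q}=\mathcal M(Q\Omega)_{\mathfrak q}$.

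The set $Q\Omega$ is a finite disjoint union of open double cosets $QmS$ with $m\cdot A$ diagonal. The stabilizer $Q\cap mSm^{-1}$ is the image of a product of orthogonal groups of forms of rank at most 2. By Frobenius reciprocity, $\mathcal M(QmS)$ is a tensor product of modules from Lemma 8, with scalars extended to $R$. So $\mathcal M(Q\Omega)$ is free. This contradicts the choice of $\mathfrak q$. ∎

Proposition 7 gives $\mathbf B(I)=H\Lambda$, and Proposition 9 shows that $\mathcal M\to\mathcal V$ is injective. By (5), the finite group $\tilde S/S$ acts through the $X(\lambda)$, and its coinvariants are isomorphic to its invariants. This proves Theorem 1(c).

## 5. Values and multiplicities

**Proof of Theorem 1(d).** Let $\bar u\in\mathrm{GL}_n(\mathfrak o)$ be lower unipotent and congruent to 1 modulo $\mathfrak p$. By the Cauchy–Binet formula, the lower right minors of $\bar uA\,{}^t\bar u$ differ from those of $A$ by factors in $1+4\mathfrak p\subset\mathfrak o^{\times2}$. Also $\psi_A$ is trivial on $\bar N\cap J$. So $\Delta=\xi(a)$ on $\bar U\cap J$.

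Since $\varpi^{-\mu}(\bar U\cap J)\varpi^\mu\subset\bar U\cap J$, we get
$$\mathbf B(\varpi^{-\mu}\phi_1)=\int_{\bar U\cap J}\Delta(\bar u\varpi^\mu)\,d\bar u=q^{-\langle\rho,\mu\rangle}z^\mu\xi(a).$$
Applying $T_w$ gives the first formula.

The second follows from (6) and Macdonald's identity
$$\sum_wT_w=\Big(\sum_w\hat w\Big)\prod_{\alpha>0}\frac{1-qz^{\alpha^\vee}}{1-z^{\alpha^\vee}},$$
where $\hat w$ is the product of the $\hat s_i$ along a word for $w$. To check this identity, note that the left side is fixed by left multiplication by each $\hat s_i$. It therefore equals $(\sum\hat w)f$ with $f\in\mathcal K$, and $f$ is read off from the coefficient of the longest element. ∎

For odd $p$, every symmetric matrix can be diagonalized over $\mathfrak o$. Also $\mathbf B_A(\phi^\circ)=0$ unless $A$ is integral. So (5) and Theorem 1(d) determine the spherical Bessel function on all of $G=\bar NMK$.

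**Proof of Theorem 3(a).** The group $\operatorname{Sim}(V)\subset\mathcal C$ of similitude factors acts freely on $\mathcal D$. By Theorem 1(c), the rank is $|\mathcal D|/|\operatorname{Sim}(V)|$. The group $\operatorname{Sim}(V)$ is trivial for odd $n$. For even $n$ it is $\ker\chi_d$, where $d$ is the signed discriminant.

There are $\kappa^{n-1}$ vectors $a\in\mathcal C^n$ with the same determinant as $V$. Exactly two Witt classes have the dimension parity and signed discriminant of $V$. Put $e(a)=1$ if $\langle a\rangle$ has the Witt class of $V$, and $e(a)=-1$ otherwise.

Applying $X_1(t)$ multiplies the Hasse invariant, and hence $e(a)$, by $(t,-a_1a_2)$. Averaging over $t$, only the terms with $a_2=-a_1$ contribute to $\sum e(a)$. Removing this hyperbolic plane gives a factor $\kappa$ and does not change the Witt class. By induction,
$$2|\mathcal D|-\kappa^{n-1}=\sum_ae(a)=\epsilon\,\kappa^{\lfloor n/2\rfloor}.$$
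Here $\epsilon=1$ if $V$ is split, $\epsilon=0$ if $n$ is even and $d\ne1$, and $\epsilon=-1$ otherwise. Dividing $|\mathcal D|$ by $|\operatorname{Sim}(V)|$ gives the stated ranks.

Finally, the $\mathrm{SO}(A)\bar N$-coinvariants are the direct sum of $\mathcal M$ and the coinvariants for the character $\det\otimes\psi_A$ of $\mathrm O(A)\bar N$. The open orbits contribute nothing to the latter, because their stabilizers contain $\operatorname{diag}(-1,1,\dots,1)$. The other orbits contribute torsion, as in Lemma 4. So every $R$-valued SO-invariant functional is O-invariant, and GSO gives the same rank as GO. ∎

**A structural explanation for odd $n$.** Put $Y_i(t)[a]=(t,-a_ia_{i+1})X_i(t)[a]$. The two chains
$$(X_1,Y_2,X_3,\dots)\qquad\text{and}\qquad(Y_1,X_2,Y_3,\dots)$$
commute with each other. Within each chain, neighbours commute up to the Hilbert symbol and all other pairs commute. For odd $n$, this commutator pairing on $\mathcal C^{n-1}$ is nondegenerate. So each chain generates a matrix algebra $\operatorname{End}\mathcal W$ with $\dim\mathcal W=\kappa^{(n-1)/2}$.

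By dimension, the span of the $[a]$ of given determinant is $\mathcal W\otimes\mathcal W$. By its definition, $\mathcal R_i$ is a tensor square on this space. Multiplication by the Hasse invariant interchanges the two chains, so it is the flip up to sign. Hence $\mathbb C[\mathcal D]$ is $\operatorname{Sym}^2\mathcal W$ or $\wedge^2\mathcal W$. This factorization was suggested by Jacquet's conjectured relation between orthogonal periods and products of metaplectic Whittaker coefficients; see [CO].

## 6. Proof of Theorem 2

Let $p$ be odd and let $u$ be a nonsquare unit. The realization below of an induced module on fractional monomials is similar to that of [SSV]. The definition of $\mathcal R_i$ gives three rules.

- **(i)** If $v(a_i)\equiv v(a_{i+1})\pmod 2$ and $X_i(u)=-1$, then $\chi$ and $\chi\chi_d$ are both ramified. So $\mathcal R_i=x^2$.
- **(ii)** If $-a_ia_{i+1}=u$ in $\mathcal C$ and $X_i(u)=1$, then $\mathcal R_i=(1-q^{-1}x^2)/(1-q^{-1}x^{-2})$.
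- **(iii)** If $v(a_i)\not\equiv v(a_{i+1})\pmod 2$, exactly one of $\chi$ and $\chi\chi_d$ is unramified. Its value at $\varpi$ is $\chi(-d)$, since $\chi_d(-d)=1$. The operator $X_i(-d)$ is the interchange $\mathsf P_i$ of $a_i$ and $a_{i+1}$. Hence
$$\mathcal R_i=x\,\frac{1-q^{-1/2}x\mathsf P_i}{1-q^{-1/2}x^{-1}\mathsf P_i},\qquad(q-x^{-2})\mathcal R_i=(q-1)x+q^{1/2}(1-x^2)\mathsf P_i .$$

For $j=0,1$ define a function $\eta_j$ on $\mathcal C^{\dim V_j}$. It is supported on the tuples $(u_1,u_2,\dots)$ of unit classes that diagonalize $V_j$. On these it equals $\prod_{l\text{ even}}(u_l,\varpi)$ if $\tau_j=-1$, and it equals 1 if $\tau_j=q$.

For each $k$-element subset $L\subset\{1,\dots,n\}$ put
$$e_L=\sum_a\eta_0(a_L)\,\eta_1(\varpi a_{L^c})\,[a]\in\mathbb C[\mathcal D],$$
where $a_L$ and $a_{L^c}$ are the ordered subsequences. These are nonzero real vectors with disjoint supports. Let $\operatorname{pr}$ be the orthogonal projection onto their span.

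If $i$ and $i+1$ both lie in $L$, or both lie in $L^c$, then (i) or (ii) applies to $e_L$. Otherwise (iii) applies and $\mathsf P_ie_L=e_{s_iL}$. So the span is stable under the symmetric matrices $\mathcal R_i$, and $\operatorname{pr}$ commutes with them. By (3), $\operatorname{pr}$ is $H$-linear.

Let $f=z^{\nu/2}e_L$, where $\nu\in\mathbb Z^n$ is even exactly on $L$. Substituting (i)–(iii) in (3) gives
$$\begin{aligned}T_if&=\tau_0f\ \text{ or }\ \tau_1f&&\text{if }\nu_i=\nu_{i+1}\text{ is even or odd, respectively},\\ T_if&=q^{1/2}z^{s_i\nu/2}e_{s_iL}&&\text{if }\nu_{i+1}=\nu_i+1,\\ T_nf&=-f&&\text{if }\nu_n=-1,\\ T_nf&=-qz_nf&&\text{if }\nu_n=-2.\end{aligned}\tag{7}$$

Take $\nu=(-2,\dots,-2,-1,\dots,-1)$ with $k$ entries equal to $-2$, and put $f_0=z^{\nu/2}e_{\{1,\dots,k\}}$. By (7), $T_if_0=\tau(T_i)f_0$ for $i\ne0,k$.

Suppose $k\ge1$. We apply $T_1\cdots T_n\cdots T_1$ to $f_0$, one factor at a time from the right.

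- The operators $T_1,\dots,T_{k-1}$ contribute $\tau_0^{k-1}$.
- The operators $T_k,\dots,T_{n-1}$ move an entry $-2$ to the last place and contribute $q^{(n-k)/2}$.
- The operator $T_n$ changes this entry to 0 and contributes $-q$.
- The operators $T_{n-1},\dots,T_k$ move it back to place $k$ and contribute $q^{(n-k)/2}$.

At this stage we have $-q^{n-k+1}\tau_0^{k-1}z_kf_0$. By the second identity in (1), the remaining factors $T_{k-1},\dots,T_1$ turn this into $-q^nz_1f_0$. The first identity in (1) then gives $T_0f_0=-f_0$.

So there is an $H$-map $\iota:H\otimes_{H_k}\tau\to\mathcal V$ with $1\otimes1\mapsto f_0$. Let $w$ run over the $\binom nk$ shortest representatives of $S_n/(S_k\times S_{n-k})$. By (7), $T_wf_0$ is a nonzero constant times $z^{w\nu/2}e_{w\{1,\dots,k\}}$. These vectors form an $R$-basis of $\operatorname{pr}\Lambda\subset\Lambda$.

We claim that the $T_w\otimes1$ span $H\otimes_{H_k}\tau$ over $R$. By the Bernstein relation, their span is stable under $T_1,\dots,T_{n-1}$. It remains to show that it contains each $T_nT_w\otimes1$. There are two cases.

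- If $k<n$ and $w\in S_{n-1}$, then $T_nT_w\otimes1=-T_w\otimes1$.
- Otherwise $w=w's_{n-1}\cdots s_k$ with $w'\in S_{n-1}$, and the lengths add. Here $T_n$ commutes with $T_{w'}$. By (1), $T_nT_{n-1}\cdots T_k\otimes1$ is a scalar multiple of $(T_1\cdots T_{n-1})^{-1}z_1\otimes1$, which lies in the span.

Thus $\iota$ is an isomorphism onto $\operatorname{pr}\Lambda$, which is therefore $H$-stable. By Theorem 1(c),
$$\operatorname{pr}\mathbf B(I)=\operatorname{pr}(H\Lambda)=H\operatorname{pr}\Lambda=\operatorname{pr}\Lambda\subset H\Lambda .$$
So $\iota^{-1}\circ\operatorname{pr}\circ\mathbf B$ is the required surjection, and $\operatorname{pr}$ splits off its target from $\mathcal M$. ∎

**The case $n=2$.** Let $A=\operatorname{diag}(-u,1)$. Then $\mathcal D$ has two elements, and the sum of the two coordinates of $\mathbf B$ is $\tilde S$-equivariant. By (ii), formula (3) becomes the action on $V_\varepsilon\cong R$ with eigenvector $z^{-(1/2,1/2)}$. The vector $\phi_1$ maps to 1, which is $z^{(1/2,1/2)}$ times the eigenvector. This recovers [G, Theorem 1.3] for GSp(4), including its normalization.

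## 7. Proof of Theorem 3(b)

**Characters with $\tau(T_n)=q$.** Let $\ell:\mathcal M\to V_\tau$ be $H$-linear, and identify $V_\tau=R\otimes1$ with $R$. On $V_\tau$ we have $\mathcal A_nr=(1-q^{-1}z_n)s_n(r)$. Proposition 6 therefore gives
$$(1-q^{-1}z_n^{-1})\,z_n^{-v(a_n)}\,\ell(\xi(a))\in(z_n-q)R .$$
Let $\mathfrak q$ be a minimal prime over $z_n-q$. Then $\ell(\Lambda)\subset\mathfrak q$. The prime $\mathfrak q$ contains no element $z^{\beta^\vee}-c$ with $\beta$ short, so $\mathcal M_{\mathfrak q}=\Lambda_{\mathfrak q}$ by Lemma 4. Hence $\ell(\mathcal M)\subset\mathfrak q$, and $\ell$ is not surjective.

**The character $\varepsilon$.** Let $H'$ be generated by $T_0,\dots,T_n$. Then $H=H'\oplus T_\omega H'$, where $\omega$ has length zero and $T_iT_\omega=T_\omega T_{n-i}$. Extend $\varepsilon$ to $H'$ by $T_0\mapsto q$. The rule
$$(h+T_\omega h')\otimes1\mapsto\varepsilon(h')\qquad(h,h'\in H')$$
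is a nonzero linear form on $V_\varepsilon$. It transforms by $T_0\mapsto-1$ and $T_1,\dots,T_n\mapsto q$.

Suppose there is an $H$-linear, $(\bar N,\psi_A)$-equivariant surjection $I\to V_\varepsilon$. Compose it with this form, and let $f(g)$ be the value on $1_{Jg}$. Then $f\ne0$ and $f(g\bar n)=\psi_A(\bar n)^{-1}f(g)$. The eigenvalues $q$ make $f$ left $K$-invariant.

We have $s_0\in K\varpi^{e_1}$ and $Js_0J=\bigsqcup_{t\in\mathfrak p/\mathfrak p^2}Js_0\bar n(tE_{11})$. So the eigenvalue of $T_0$ gives
$$f(g)=-\sum_{t\in\mathfrak p/\mathfrak p^2}f\big(\varpi^{e_1}\bar n(tE_{11})g\big).\tag{8}$$

Since $G=KM\bar N$, some $m\in M$ has $f(m)\ne0$. For every such $m$, invariance under $K\cap\bar N$ shows that $\psi_{m\cdot A}$ is trivial on $K\cap\bar N$. In other words, the quadratic form $m\cdot A$ has coefficients in $\mathfrak o$. So $v(\det(m\cdot A))$ is bounded below, and we choose $m$ to minimize it.

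Since $n\ge3$, the Chevalley–Warning theorem gives a nontrivial zero of this form modulo $\mathfrak p$. After multiplying $m$ on the left by an element of $M\cap K$, we may assume $(m\cdot A)_{11}\in\mathfrak p$.

Put $m'=\varpi^{-e_1}m$. Then $(m'\cdot A)_{11}\in\mathfrak p^{-1}$, so for $g=m'$ every term of the sum in (8) equals $f(m)$. Hence $f(m')=-qf(m)\ne0$. But $\det(m'\cdot A)=\varpi^{-2}\det(m\cdot A)$, which contradicts minimality.

**The integral of [G].** There $A$ is diagonal and integral with one entry equal to 1. The functional is a multiple of
$$\mathcal B(\phi)=\int_{Z_L(\mathfrak o)}\int_{\bar N}\psi_A(\bar n)\,\phi(\bar nh)\,d\bar n\,dh,$$
where $Z_L(\mathfrak o)\subset M\cap K$ is a compact group of similitudes of $A$.

On the domain of integration, $\sum_{w\in S_n}\phi_w(\bar nh)$ is the indicator function of the condition $\bar n\in J$. Likewise $\phi_1(\bar nh)$ is the indicator function of the condition $\bar n,h\in J$. So the ratio
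$$\mathcal B\Big(\sum_{w\in S_n}\phi_w\Big)\Big/\mathcal B(\phi_1)$$
is the size of the $Z_L(\mathfrak o)$-orbit of the standard flag in $(\mathfrak o/\mathfrak p)^n$.

The conclusion of [G, Theorem 1.3] would make this ratio $\sum_{w\in S_n}\varepsilon(T_w)$, which is the number of all flags. For $n\ge3$ the reduced form has both isotropic and non-isotropic lines. So the action is not transitive, and the conclusion fails. ∎
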